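\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\bL}{\mathbf L}
\newcommand{\bC}{\mathbf C}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title{Solubilizers of prime power cardinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2022, Mousavi, Poozesh and Zamani conjectured that the cardinality of a solubilizer in a finite insoluble group is never a power of an odd prime. We prove this conjecture. The proof carries a recent orbit-counting argument of Sabatini over to simple sections, and combines it with a parity argument and the classification of finite simple groups.
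\end{abstract}

\maketitle

\section{Introduction}

For an element $x$ of a finite group $G$, the \emph{solubilizer} is
$\Sol_G(x)=\{y\in G:\gen{x,y}\text{ is soluble}\}$.
This set need not be a subgroup, yet its cardinality obeys strong divisibility laws. Hai-Reuven \cite{HR13} showed that it is a multiple of $|C_G(x)|$, and Sabatini \cite{Sab26} recently replaced the centralizer by the normalizer $N_G(x)$ of $\gen x$.

Sabatini's theorem settles one of three conjectures of Mousavi, Poozesh and Zamani \cite{MPZ25}. Another asserts that, if $G$ is insoluble, then $|\Sol_G(x)|\ne p^n$ for all odd primes $p$. This was known for very small $n$ \cite{ALMM20,ADM23,MPZ25} and for minimal simple groups, whose solubilizers are determined in \cite{ACSS25}. We prove it in general.

\begin{theorem}\label{thMain}
Let $G$ be a finite group, $x\in G$, and $p$ an odd prime. If $|\Sol_G(x)|$ is a power of $p$, then $G$ is a $p$-group.
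\end{theorem}

The statement fails for $p=2$: an element of order $8$ of $PGL_2(7)$ has a solubilizer of cardinality $16$. The remaining conjecture of \cite{MPZ25} concerns this prime and is not addressed here.

By \cite{Sab26}, in a counterexample $N_G(x)$ would be a $p$-group, but this happens often. For instance, if $x$ has order $25$ in $G=A_5\wr C_5$, then $N_G(x)$ is a $5$-group, while $|\Sol_G(x)|=5\cdot10^5$. The prime $2$ comes from a normalizer inside one factor $A_5$. This is a general phenomenon, and sometimes $2$ appears even when that normalizer has odd order. Write $R(G)$ for the soluble radical.

\begin{theorem}\label{thLocal}
Let $p$ be an odd prime and $x$ a $p$-element of a finite group $G$. Let $S$ be a simple subnormal subgroup of $G/R(G)$, and let $\alpha\in\Aut(S)$ be induced by a generator of $N_{\gen x}(S)$.
\begin{enumerate}
\item[(i)] Every prime $r\neq p$ dividing $|N_S(\alpha)|$ divides $|\Sol_G(x)|$.
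\item[(ii)] Let $p=3$. If $S$ is alternating, or is of Lie type in characteristic $3$ and not $PSL_2(3^f)$ with $f$ odd, then $|\Sol_G(x)|$ is even.
\end{enumerate}
\end{theorem}

The strategy comes from \cite{Sab26}: prove a statement relative to an auxiliary subgroup, count orbits under conjugation, and absorb a subgroup that does not affect solubility. We need a relative version which also survives the passage from $S^k$ to $S$. Its proof is elementary. Theorem~\ref{thMain} then uses the classification of finite simple groups.

\section{Preliminaries}

Groups are finite, except for algebraic groups, which are written in boldface. Throughout, $p$ is an odd prime, and $[\mathcal P]$ is $1$ or $0$ according as the statement $\mathcal P$ is true or false. Standard facts on simple groups are taken from \cite{ATLAS,GLS98}. We use freely that $9$ is the only proper prime power of the form $2^f\pm1$.

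\begin{lemma}\label{lemChains}
Let $S$ be a nonabelian simple group and $H\leqslant\Aut(S)$, with $O_p(H\cap S)\ne1$. Then $H$ fixes an odd number of nonempty chains of each of the following kinds:
\begin{enumerate}
\item[(a)] chains of nontrivial elementary abelian $p$-subgroups of $S$;
\item[(b)] chains of proper parabolic subgroups, if $S$ is of Lie type in characteristic $p$;
\item[(c)] radical chains, that is, chains $Q_1<\dots<Q_n$ of nontrivial $p$-subgroups with $Q_i=O_p(N_S(Q_1)\cap\dots\cap N_S(Q_i))$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The poset of nontrivial $H$-invariant $p$-subgroups is contracted by $Q\leqslant QO_p(H\cap S)\geqslant O_p(H\cap S)$, so it has an odd number of nonempty chains. The standard passages to (a), (b) and (c) are equivariant \cite{Qui78,TW91,Dad92}.
\end{proof}

\begin{lemma}\label{lemPerm}
Let $H$ be a soluble transitive permutation group. Let $1\ne u\in H$ be a $3$-element whose cycles, including fixed points, have distinct lengths, and let $z\in\gen u$ have order $3$. Then the blocks of any minimal block system have size $3$ or $4$, and $z$ fixes each of them.
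\end{lemma}

\begin{proof}
Let $\Delta$ be a block of the system meeting the longest cycle, with stabilizer $\gen g$ in $\gen u$. The cycles of $g$ on $\Delta$ have distinct lengths, so $g\neq1$ and $z\in\gen g$. Since $z$ is trivial off the longest cycle, it fixes all blocks. The group induced on $\Delta$ is affine, of degree $t^a$ with $t$ prime. If $t=3$, then $g$ is a $3^a$-cycle in $AGL_a(3)\leqslant GL_{a+1}(3)$, which forces $a=1$. If $t\ne3$, we may regard $g$ as linear. The vectors moved by $z$ form one cycle, so $z$ fixes only $0$. Hence $t^a-1$ is a power of $3$, and $t^a=4$.
\end{proof}

\subsection{Automorphisms of groups of Lie type}\label{ssLie}
Let $S=O^{\ell'}(\bG^F)$ be simple, with $\bG$ adjoint in characteristic $\ell$. By \cite[Theorem~2.5.4]{GLS98}, $\Aut(S)=\Gamma/\gen F$, where $\Gamma$ is the centralizer of $F$ in the group generated by the bijective endomorphisms of $\bG$. For $H\leqslant\Aut(S)$, a subgroup of $\bG$ is \emph{$H$-invariant} if the preimage of $H$ in $\Gamma$ preserves it.

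Let $\alpha\in\Aut(S)$ be a $p$-element. The preimage of $\gen\alpha$ is abelian, of the form $\Lambda=\gen{F_0}\times\gen s$. Here $F_0$ is a Steinberg endomorphism and $s$ is an algebraic automorphism, with $\gen s=\gen{\alpha^e}$ on $S$ for the power $e=|\Lambda:\gen{F,s}|$ of $p$. The field parameters of $F$ and $F_0$ satisfy $q=q_0^e$. If $e=1$ we take $F_0=F$ and $s=\alpha$. Either $s$ is inner, and is viewed as an element of $\bG^F\cap\bG^{F_0}$, or $p=3$ and $\bG$ has type $D_4$. We have
\[ C_{\bG^F}(\alpha)=C_\bG(s)^{F_0}, \]
and the index of $C_S(\alpha)$ in this group divides $d:=|C_{\bG^F/S}(\alpha)|$. In types $A^\epsilon_{n-1}$, $E_6^\epsilon$ and $D_n^\epsilon$ ($n$ odd), $d$ divides the greatest common divisor of $q_0-\epsilon$ with $n$, $3$ and $4$ respectively. In the other types $d$ divides $4$ (type $D$) or $2$, and $d=1$ if $\ell=2$, if $\Lambda$ involves triality, or in types $G_2,F_4,E_8$.

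We say that we are in the \emph{classical case} if $S$ is a classical group and $\Lambda$ involves no triality, and in the \emph{exceptional case} otherwise. In the classical case $M$ is the natural module, of dimension $n$, with $n\geq7$ for orthogonal groups. In the exceptional case with $\ell$ odd, elementary abelian $2$-subgroups of $S$ have rank at most $9$, and at most $3$ in type $G_2$ \cite[\S4.10]{GLS98}.

\begin{lemma}\label{lemV}
In the classical case with $\ell$ odd, let $V\leqslant S$ be an $\alpha$-invariant elementary abelian $2$-subgroup with $C_V(\alpha)=1$. Then $V\cong V_0\times E/Z(E)$ is the image of a linear group $V_0\times E$, where $V_0$ and $E$ are $\alpha$-invariant, $V_0$ is elementary abelian, and $E$ is trivial or extraspecial with centre $\{\pm1\}$. Moreover, $\alpha$ permutes the characters of $V_0$ occurring in $M$, and fixes no nontrivial one.
\end{lemma}

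\begin{proof}
Commutation of lifts defines an alternating form on $V$. Write $V$ as the product of its radical and an $\alpha$-invariant complement, and take the commutators with $\alpha$ of the Sylow $2$-subgroups of their preimages. Since $\alpha$ centralizes the scalar $2$-elements, coprime action gives $V_0$ and $E$. The characters of $V_0$ have values $\pm1$, so field and graph automorphisms do not alter them.
\end{proof}

\section{Sabatini's argument and a relative version}

Let $S\unlhd A$, and let $\alpha\in A$ be a $p$-element. Choose $p$-elements $a_1,\dots,a_c$ and arbitrary elements $b_0,\dots,b_m$ of $A$, with $c,m\geq0$. They define a \emph{family} for $(A,S,\alpha)$, namely the list, with repetitions, of the subgroups
\[ \gen{\alpha,\ a_1^{\sigma_1},\dots,a_c^{\sigma_c},\ b_0\tau_0,\dots,b_m\tau_m}\qquad(\sigma_i,\tau_j\in S). \]
All members have the same image in $A/S$, called the \emph{top}. For example, the family $\gen{x,\tau_0}$ for $(G,G,x)$ has $|\Sol_G(x)|$ soluble members. If $\alpha\in K\leqslant A$ and $N\unlhd K$ lies in $S$, then the members contained in $K$ split into families for $(K,N,\alpha)$.

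A subgroup $H\ni\alpha$ is \emph{relevant} if it is a $\{2,p\}$-group and $O_2(H\cap S)$ is elementary abelian. The next lemma rests on Gasch\"utz's lifting argument \cite{Gas55}.

\begin{lemma}\label{lemParity}
In a family whose top is a $\{2,p\}$-group, every soluble subgroup $H$ that is not relevant occurs an even number of times.
\end{lemma}

\begin{proof}
Multiplying $\tau_0$ by an element of $\Phi(O_2(H\cap S))\leqslant\Phi(H)$ does not change whether the member is $H$. So assume that $H$ occurs and is not a $\{2,p\}$-group. By splitting, we may take $A=H$ and $S=O^{\{2,p\}}(H)$, with top $H/S$. Let $V=S/N$ be a chief factor of $H$. Its order is prime to $2p$.

Each member of the image family in $H/N$ is $H/N$ or a complement to $V$ containing $\alpha$. By the Schur--Zassenhaus theorem the number of these complements divides $|C_V(\alpha)|$, and each occurs $\prod_i|C_V(a_i)|$ times. Both numbers are odd, as is the size of the family. So $H/N$ occurs an even number of times.

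Each occurrence corresponds to a family for $(H,N,\alpha)$ with top $H/N$. By M\"obius inversion, the multiplicity of $H$ in it is
\[ \sum_{\alpha\in X,\ XN=H}\mu(X,H)\,|X\cap N|^{m+1}\prod_i\frac{|\{g\in H:a_i^g\in X\}|}{|H:N|}, \]
which is the same for all occurrences.
\end{proof}

Let $r\ne p$ be a prime. Call a group \emph{admissible} if it is soluble, when $r$ is odd, or a $\{2,p\}$-group, when $r=2$. A function $f$ from the subgroups of $A$ containing $\alpha$ to $\mathbb Z/r\mathbb Z$ is \emph{$r$-null} if its sum over the admissible members of every family is $0$. For $r=2$, Lemma~\ref{lemParity} has two consequences. We may equally sum over the soluble members of the families whose top is a $\{2,p\}$-group, and only the values of $f$ on relevant subgroups matter.

We call $(A,S,\alpha)$ \emph{$r$-divisible} if the constant function $1$ is $r$-null. If $Z(S)=1$ and $A=\Aut(S)$ we just write $(S,\alpha)$. A nonabelian simple group $S$ is \emph{good} if $(S,\alpha)$ is $2$-divisible for all $3$-elements $\alpha$.

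Part (a) below is the argument of \cite{Sab26} for a group of prime order. See \cite{KM17} for related divisibility theorems.

\begin{lemma}\label{lemSab}
\begin{enumerate}
\item[(a)] If $\alpha\in L\leqslant A$ and $r$ divides $|N_S(L)|$, then $[\gen{H,L}\text{ is soluble}]$ is $r$-null. In particular, $(A,S,\alpha)$ is $r$-divisible if $r$ divides $|N_S(\alpha)|$.
\item[(b)] Let $D\leqslant S$ have order divisible by $r$. If $f$ vanishes on insoluble subgroups and $f(H)=f(\gen{H,D})$ for all $H$, then $f$ is $r$-null.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $w\in N_S(L)$ have order $r$. It acts on the tuples for which $\gen{H,L}$ is soluble, by $\sigma_i\mapsto\sigma_iw$ and $b_j\tau_j\mapsto(b_j\tau_j)^w$. Modulo $r$ it suffices to count fixed tuples. For these, $c=0$ and $w$ centralizes every $b_j\tau_j$. Then $w$ normalizes $\gen{H,L}$, so $\gen{H,L,w}$ is soluble. Hence $\gen w$ acts freely on the fixed tuples by $\tau_0\mapsto\tau_0w$.

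(b) The summand is unchanged when $\tau_0$ is multiplied by an element of $D$.
\end{proof}

\begin{lemma}\label{lemProd}
Let $S=S_1\times\dots\times S_k$, where the $S_i$ have trivial centre and are permuted by $A$. Let $\alpha_1\in\Aut(S_1)$ be induced by a generator of $N_{\gen\alpha}(S_1)$. If $(S_1,\alpha_1)$ is $r$-divisible, then so is $(A,S,\alpha)$.
\end{lemma}

\begin{proof}
By splitting, it suffices to treat a family whose top is admissible and transitive on the factors. A member $H$ is then admissible if and only if the group $H_1$ induced by $N_H(S_1)$ on $S_1$ is. We show that the groups $H_1$ form a family for $(S_1,\alpha_1)$.

Take the Schreier graph of the generators of $H$ on $\{S_1,\dots,S_k\}$, and label each edge with the induced isomorphism. Then $H_1$ is generated by the labels of the closed paths at $S_1$. As the parameters vary, the $\alpha$-edges have constant labels. The $b_j$-edges are \emph{free}: their labels run independently over cosets of the inner automorphisms. In each cycle of $a_i$, replace one edge by the loop that goes around the cycle. The other edges of the cycle are free, and the loop carries a fixed $p$-element conjugated by an independent parameter.

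Contract all but one edge in each cycle of $\alpha$. Every vertex now has exactly one constant loop, which is $\alpha_1$ at the base vertex. Choose a spanning tree of free edges, and transport all labels to $S_1$ along it. The parameters of the tree become independent conjugating parameters for the other constant loops. The remaining loops and edges keep their type. At least one free edge remains, because there are $k$ edges belonging to $b_0$. This is the required family.
\end{proof}

\begin{corollary}\label{corRel}
Let $\alpha\in K\leqslant A$ and $K_0=K\cap S$. The function $[H\leqslant K]$ is $r$-null in each of the following cases:
\begin{enumerate}
\item[(a)] $r$ divides $|R(K_0)|$;
\item[(b)] $K_0/R(K_0)$ has a simple subnormal subgroup $S_1$ such that $(S_1,\alpha_1)$ is $r$-divisible, with $\alpha_1$ as above;
\item[(c)] $p=3$, $r=2$, $|K_0|$ is even, and all nonabelian composition factors of $K_0$ are good.
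\end{enumerate}
\end{corollary}

\begin{proof}
By splitting we may assume $A=K$. Lemma~\ref{lemSab}(b) gives (a). Solubility is unaffected by factoring out $R(K_0)$, so (b) follows from Lemma~\ref{lemProd}, applied to the normal closure of $S_1$. Part (c) follows from (a) and (b).
\end{proof}

Take $A=S=K=G$ in (b). In the notation of Theorem~\ref{thLocal}, we obtain:
\begin{equation}\label{eqRed}
\text{if $(S,\alpha)$ is $r$-divisible, then $r$ divides $|\Sol_G(x)|$.}
\end{equation}
With Lemma~\ref{lemSab}(a), this proves Theorem~\ref{thLocal}(i). From now on $S$ is nonabelian simple, $A=\Aut(S)$, and $\alpha\in A$ is a $p$-element.

\section{Alternating groups and defining characteristic}

\begin{proposition}\label{prAlt}
If $S$ is alternating, then $(S,\alpha)$ is $r$-divisible for some $r\neq p$, and $S$ is good.
\end{proposition}

\begin{proof}
Here $\alpha\in S$, and we may assume $\alpha\neq1$. It is conjugate in $S$ to $\alpha^{k^2}$ for all $k$ prime to $p$, so $N_S(\alpha)$ is not a $p$-group if $p\geq5$. Let $p=3$. We may assume that $\alpha$ is not real. Then its cycles have distinct lengths, and $|\alpha|\geq9$. Let $z\in\gen\alpha$ have order $3$, and let $D$ consist of the even elements of the product of the symmetric groups on the $3$-cycles of $z$. Then $|D|$ is even. If $H\ni\alpha$ is soluble, apply Lemma~\ref{lemPerm} to the $H$-orbit containing the longest cycle. It puts $D$ in an $H$-invariant product of groups $S_3$ or $S_4$. So $\gen{H,D}$ is soluble, and Lemma~\ref{lemSab}(b) applies.
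\end{proof}

In the rest of this section $S$ is of Lie type and $\ell=p$.

\begin{lemma}\label{lemA1}
Let $S=PSL_2(q)$ and $e>1$, and suppose that $|C_S(\alpha)|$ is odd. Then every soluble $H\ni\alpha$ normalizes the Borel subgroup containing $s$.
\end{lemma}

\begin{proof}
We have $1\ne s\in H\cap S$. If $O_p(H\cap S)\neq1$ we are done. Otherwise, by Dickson's list, $p=3$ and $H\cap S$ is $A_4$ or $S_4$. Then $\gen\alpha$ acts faithfully on a four-group, although $|\alpha|\geq9$.
\end{proof}

\begin{proposition}\label{prDef}
Suppose that $S$ is not $PSL_2(q)$ with $q\equiv3\pmod4$. If $p=3$, or $e>1$, or $p=5$ and $\bG=E_8$, then $(S,\alpha)$ is $2$-divisible.
\end{proposition}

\begin{proof}
We use induction on $|S|$, and may assume that $|N_S(\alpha)|$ is odd. Let $\eta(H)$ be the parity of the number of chains of proper parabolic subgroups fixed by $H$, counting the empty chain.

\step{Step 1: $1-\eta$ is $2$-null.}
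Let $K$ be the stabilizer of a nonempty $\alpha$-invariant chain, so that $P=K\cap S$ is its smallest member. We show that $[H\leqslant K]$ is $2$-null. We may assume that $|R(P)|$ is odd. Then $\bG\ne E_8$, and $P$ is insoluble because Borel subgroups have even order. If $p\geq5$, then $\alpha$ normalizes each component of $P/R(P)$ and induces on it an automorphism with $e>1$. So induction and Corollary~\ref{corRel}(b) apply, unless every component is $PSL_2(q')$ with $q'\equiv3\pmod 4$.

In that case all simple factors of a Levi subgroup have type $A_1$, and they have trivial centre since $|R(P)|$ is odd. This happens only for a short root of $B_k$. If $k\geq3$, an orthogonal long root provides a central involution of the Levi subgroup. Hence $S=PSp_4(q)$ and $P/R(P)\cong PGL_2(q)$. Unipotent elements of $PGL_2(q)$ are real, and its Borel subgroups have even order. By Lemmas~\ref{lemSab} and~\ref{lemA1}, $PGL_2(q)$ is $2$-divisible for every $p$-automorphism, and Lemma~\ref{lemProd} completes the step.

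\step{Step 2: a faithful action.}
It remains to show that $\eta$ is $2$-null. By Lemma~\ref{lemChains}(b), $\eta(H)=0$ if $O_p(H\cap S)\ne1$. So let $H$ be relevant with $O_p(H\cap S)=1$; if there is no such $H$ we are done. Put $V=O_2(H\cap S)$.

Since $|C_S(\alpha)|$ is odd, $s\neq1$ and $s$ is not outer of order $3$ \cite[Proposition~4.9.2]{GLS98}. Hence $\gen\alpha\cap S\ne1$. As $V$ is self-centralizing in $H\cap S$, the group $\gen\alpha$ acts faithfully on the elementary abelian group $V$, and $C_V(\alpha)=1$.

\step{Step 3: the exceptional case does not occur.}
The rank of $V$ forces $|\alpha|=p$, or $|\alpha|=9$ and $\bG\neq G_2$. We use the following facts on a unipotent $u\in\bG$, from \cite[Chapter~22]{LS12}, \cite{Law95}, and the Jordan forms in $D_4$.
\begin{itemize}
\item $u$ is conjugate to $u^{-1}$ in $\bG$. If $p=3$ and $|u|\leq9$, or $|u|=5$ in $E_8$, then the component group of $C_\bG(u)$ is symmetric of degree at most $5$, unless $u$ is regular in $G_2$.
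\item If $|u|=3$ and $\bG\ne G_2$, then $C_\bG(u)$ has a subgroup of type $A_1$, or $\bG=D_4$ and $C_\bG(u)$ has two components.
\item If $\bG=E_7$, $p=3$, and $u\in S$ centralizes a nontrivial torus, then $4$ divides $|C_{\bG^F}(u)|$.
\end{itemize}
If $e>1$, then $s$ is inner of order $3$, and the second fact makes $|C_S(\alpha)|$ even. So $e=1$. Suppose that $s$ is inner and $\bG\neq E_7$. The component group of $\{g\in\bG:s^g=s^{\pm1}\}$ has the form $S_k.2$ with $k\leq5$. It contains an $F$-fixed involution, namely that of $S_k$ if $k=2$ and the central one otherwise. By Lang's theorem $|N_{\bG^F}(s)|$ is even. This is a contradiction, since $|\bG^F:S|$ is odd.

So $s$ is outer, or $\bG=E_7$ and $s$ centralizes no nontrivial torus. In both cases $|s|=9$. Choose a faithful irreducible $\gen s$-submodule $U\leqslant V$, of order $2^6$, and put $\bC=C_\bG(U)^\circ$, a reductive group. The orbits of $\gen s$ on the nontrivial elements and characters of $U$ have length $9$.

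In $D_4$, involutions have trace $\pm4$ on the Lie algebra, so $\dim\bC\leq4$. Also $\dim\bC\equiv28\pmod9$. Thus $\bC$ is a one-dimensional torus, and its involution lies in $C_S(\alpha)$, a contradiction.

In $E_7$ the traces are $5$, $25$ and $-7$. If $b$ and $c$ of the seven orbits have the last two traces, then $64\dim\bC=448+36(5b-3c)$. As $b+c\leq7$, this gives $b=c=0$ and $\dim\bC=7$. So $\mathbf Z=Z(\bC)^\circ$ has dimension $7$, $4$ or $1$. If the dimension is odd, $s$ centralizes a nontrivial subtorus. If it is $4$, the Levi subgroup $C_\bG(\mathbf Z)$ has at most $12$ roots. Their number is even and equals $\dim C_\bG(\mathbf Z)-\dim\bC$, a multiple of $9$. Hence $C_\bG(\mathbf Z)=\bC$ is a torus of dimension $7$, a contradiction.

\step{Step 4: the classical case.}
Now $u:=s$ is unipotent. Decompose $M$ into $F_0$-rational indecomposable $u$-invariant summands, orthogonally if there is a form. Sign changes on the summands centralize $\alpha$. So does a subgroup $SL_2$ if some summand has two Jordan blocks, or if two blocks are equal in type $A$. Since $|C_S(\alpha)|$ is odd, $u$ has at most two Jordan blocks. There is only one in the symplectic case, they have distinct sizes in type $A$, and they have odd sizes in the orthogonal case.

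Take $V_0$ and $E$ from Lemma~\ref{lemV}. If $E\ne1$, then $M=M_E\otimes M'$, where $|E|=2^{1+2j}$ and $\dim M_E=2^j$. The automorphism $\alpha$ acts on $E$ as a unipotent element $g\neq1$ of $GL(M_E)$, and $u=g^i\otimes u'$ with $u'$ unipotent.

Suppose that $e>1$, so $u\in\gen{\alpha^p}$. If $V_0\neq1$, then $u$ has at least $p$ orbits on the eigenspaces of $V_0$. If $V_0=1$, then $j\geq2$ and $p$ divides $i$, so $g^i$ has at least three Jordan blocks. Both are impossible. Hence $e=1$, $p=3$, $\alpha=u$ and $i=1$. Write $|u|=3^k$. Since $u$ is not real, the following are excluded.
\begin{itemize}
\item Symplectic groups, including $PSL_2(q)$, with $q\equiv1\pmod4$.
\item Type $A$ with a block of odd size, where the number of $S$-classes in the $\bG^F$-class is odd.
\item Type $A$ with even blocks and $8\mid n$. Here $u$ is conjugate into $Sp_n(q)$, and is inverted in that group if $q\equiv1\pmod4$. Otherwise $q\equiv3\pmod8$, and $u$ is inverted in $PGSp_n(q)$. This group lies in $S$, because similitudes contribute fourth powers to the determinant.
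\item Orthogonal groups with two equal blocks, which can be inverted with equal spinor norms, or with blocks of sizes $9$ and $7$. The latter are afforded by a $9$-cycle of $A_9$ on the permutation module and its heart, and are inverted in $A_9$.
\end{itemize}
In particular the blocks have distinct sizes.

Suppose that $E\ne1$. If $V_0\neq1$, then $u'$ has a block of size at least $3$. The product $J_a\otimes J_b$ of Jordan blocks has $\min(a,b)$ blocks, so $g=J_2$ and $u'$ is one block. It permutes the eigenspaces of $V_0$ transitively, so its size is divisible by $3$. Then $u$ has two equal blocks, a contradiction. So $V_0=1$. Faithfulness gives $j\geq3^{k-1}$, while $2^j$ divides $n<2\cdot3^k$. Thus the block sizes are $(2)$, $(3,1)$ or $(9,7)$, or else $k=2$ and $n=8$. Only the last possibility survives. There $E\cong2^{1+6}_-$, whose faithful irreducible module is symplectic, so $S=PSp_8(q)$ with $q\equiv3\pmod 8$.

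Suppose that $E=1$. Then $u$ has an orbit of length $3^k$ on the eigenspaces of $V_0$. These eigenspaces are lines, and they span a Jordan block of size $3^k$. So $S$ is orthogonal, $k\geq2$, and $3^k>n/2$.

\step{Step 5: $S=PSp_8(q)$.}
Let $\mathcal V$ be the set of $u$-invariant images of subgroups $2^{1+6}_-$. For $V'\in\mathcal V$ we have $N_S(V')/V'\cong\Omega_6^-(2)\cong PSp_4(3)$ \cite[\S4.6]{KL90}. An element of order $9$ of this group normalizes no nontrivial $2$-subgroup. So $V$ is the only member of $\mathcal V$ normalized by $H$. On relevant subgroups, $\eta$ is therefore a sum of functions $[H\leqslant K]$ with $K\cap S=N_S(V')\cap P$, for $V'\in\mathcal V$ and parabolic subgroups $P\ni u$, possibly $P=S$.

As $u$ is regular, it lies in a unique Borel subgroup. Hence $P$ contains the normalizer in $N_S(V')$ of a Sylow $3$-subgroup containing $u$, and this normalizer has even order. The nonabelian composition factors of $K\cap S$ are among $A_5$, $A_6$ and $PSp_4(3)$, which are good. Corollary~\ref{corRel}(c) applies.

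\step{Step 6: orthogonal groups.}
Now $n\geq9$, so $A$ acts semilinearly and projectively on the space $M$ over $\mathbb F_q$. Let $z\in\gen u$ have order $3$. Consider the $u$-invariant sets $\omega$ of pairwise orthogonal nonsingular lines on which $u$ has a cycle of length $3^k$. The cycles of $u$ on $\omega$ have distinct lengths. Call $\omega$ a \emph{frame} for a soluble group $X\ni u$ if
\begin{enumerate}
\item[(1)] $X$ permutes $\omega$ transitively, and the $3$-cycles of $z$ on $\omega$ are blocks for $X$;
\item[(2)] the group $Z_X$ induced on $\gen\omega$ by the $X$-conjugates of $z$ is not a $3$-group.
\end{enumerate}

The group $H$ has a frame, namely the orbit $\omega$ of one of the lines found in Step~4. Indeed, $[V_0,z]$ gives (2). For (1), by Lemma~\ref{lemPerm} we need only exclude minimal blocks of size $4$. If $\gen\omega\neq M$, then $|\omega|=3^k$. If $\gen\omega=M$, then $H\cap S$ induces $(H\cap S)/V$ on $\omega$. This has no nontrivial normal $2$-subgroup, whereas blocks of size $4$ would make the normal closure of $z$ a subdirect product of copies of $A_4$.

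A frame is unique. To see this, note that $Z_X$ has a normal Sylow $2$-subgroup $Y\neq1$, which is diagonal. The eigenspaces of $Y$ define a block system on $\omega$. If its blocks were not singletons, Lemma~\ref{lemPerm} would show that $Z_X$ fixes them all and so centralizes $Y$. This is impossible, as $Z_X$ is generated by $3$-elements. So $\omega$ is the set of eigenspaces of $Y$, and $\gen\omega$ is the unique irreducible $X$-submodule of dimension greater than $n/2$. It also follows that all $X$-invariant totally singular subspaces lie in $\omega^\perp$.

Put $f_\omega(X)=\eta(X)$ if $X$ is soluble with frame $\omega$, and $f_\omega(X)=0$ otherwise. Then $\eta=\sum_\omega f_\omega$ on relevant subgroups. On each $3$-cycle of $z$ in $\omega$, choose spanning vectors permuted by $z$, and let $S_3$ permute them by reflections. Let $D$ be the intersection of the product of these groups with $\Omega(M)$. There are at least three factors, so $|D|$ is even.

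Solubility together with (1) holds for $X$ if and only if it holds for $\gen{X,D}$. Assume that it holds. If $Z_X$ is a $3$-group, it induces a group of order $3$ on the span of each block. The product of these groups is normalized by $X$ and $D$, so $Z_{\gen{X,D}}$ is a $3$-group. The converse is clear. Finally, $D$ is trivial on $\omega^\perp$. Hence $f_\omega(X)=f_\omega(\gen{X,D})$ for all $X$, and Lemma~\ref{lemSab}(b) completes the proof.
\end{proof}

Theorem~\ref{thLocal}(ii) follows from \eqref{eqRed} and Propositions~\ref{prAlt} and~\ref{prDef}.

\section{Cross characteristic}

In this section $S$ is of Lie type, $\ell\ne p$, and $N_S(\alpha)$ is a $p$-group. The reductive group $\bC=C_\bG(s)^\circ$ has no $F_0$-fixed elements of order $\ell$, so it is a torus. Let $\bT=C_\bG(\bC)$, a maximal torus with Weyl group $W$, and put
\[ T_0=\bC^{F_0},\qquad T=\bT\cap S. \]
Then $T_0\cap S$ is a $p$-group whose index in $T_0$ divides $d$. If $s$ is inner, then $\bT=\bC$ and $|W^{F_0}|$ divides $|N_S(T\gen\alpha)|$. If moreover $e=1$, no element of $W^{F_0}$ inverts $s$.

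By Kac's classification of automorphisms of finite order \cite{Kac90,RLYG12},
\begin{equation}\label{eqKac}
|s|\geq h\ \text{ if $s$ is inner},\qquad |s|\geq12\ \text{ if $s$ is outer},
\end{equation}
where $h$ is the Coxeter number. Outside the Suzuki and Ree groups, $F_0$ acts on the characters of $\bC$ as $q_0v$, with $v$ of finite order. Each prime divisor of $d$ divides $q_0^2-1$, so Zsigmondy's theorem gives the following.
\begin{enumerate}
\item[(Z)] Every eigenvalue of $v$ has order $1$, $2$, the order of $q_0$ modulo $p$, or $6$ with $q_0=2$.
\end{enumerate}
If $v$ has no eigenvalue $1$, then $\alpha$ normalizes no nontrivial $\ell$-subgroup of $S$. Otherwise the Borel--Tits theorem would give a proper $\Lambda$-stable parabolic subgroup. It contains $\bT$, and the sum of the roots of its unipotent radical gives a fixed vector of $v$.

We also use two theorems of Steinberg \cite{Ste75}. In a simply connected group, centralizers of semisimple automorphisms are connected, and an abelian subgroup of order prime to $\ell$ and to the torsion primes lies in a torus.

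\begin{lemma}\label{lemTorus}
Let $s$ be inner. Assume that $p\nmid|W|$, or that $|W|_p=p$ and $e>1$. Let $H\ni\alpha$ be soluble and satisfy one of the following:
\begin{enumerate}
\item[(a)] $H$ is a $\{2,p\}$-group, and $\ell=2$ or $O_2(H\cap S)=1$;
\item[(b)] $p\nmid|W|$, and there is an $H$-invariant closed connected $\bL_0\geqslant\bT$ such that $H\cap S\cap\bL_0$ has a normal Sylow $p$-subgroup modulo its $\ell$-core.
\end{enumerate}
Then $\gen{H,T}$ is soluble.
\end{lemma}

\begin{proof}
Let $\bL$ be a minimal $H$-invariant closed connected subgroup containing $\bT$, chosen inside $\bL_0$ in case (b). It suffices to show that $\bL$ is soluble. Suppose not. Let $\overline\bL$ be the adjoint group of $\bL/R(\bL)$, with simply connected cover $\widehat\bL$. Let $S^*/S$ be the Sylow $p$-subgroup of $\bG^F/S$, and let $Y$ be the image of $H\cap S^*\cap\bL$ in $\overline\bL$. It contains the regular element $\bar s\ne1$.

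By minimality, no nontrivial $H$-invariant subgroup of $Y$ lies in $\overline\bT$, since we could pass to its connected centralizer. Likewise $O_\ell(Y)=1$ by the Borel--Tits theorem, because a parabolic subgroup containing $\bar s$ contains $\overline\bT$. In case (a) we always have $O_2(Y)=1$: for odd $\ell$, the kernel of the map onto $Y$ is central.

Let $Y_0$ be the intersection of $Y$ with the image of $\widehat\bL^F$. Then $Y/Y_0$ is abelian, and the $p$-part of its order divides $|W|_p$. So $Y_0\ne1$, as otherwise $\gen{\bar s}$ would be $H$-invariant. In both cases we get $O_p(Y_0)\ne1$. Take a nontrivial $H$-invariant elementary abelian subgroup of $O_p(Y_0)$, and let $E$ be the Sylow $p$-subgroup of its preimage in $\widehat\bL^F$.

Suppose that $E$ is abelian. As $|W|_p\leq p$, the prime $p$ is not a torsion prime, so $E$ lies in a maximal torus. It has exponent at most $p^2$. By conjugacy of maximal tori in $C_{\widehat\bL}(E)^\circ$, the square of each element of $\Lambda$ acts on $E$ as a scalar times an automorphism of the root system of $\bG$, and $s$ acts as an element of $W$. The root system has no automorphism of order $p^2$, so $\alpha^p$ centralizes $E$. Under either hypothesis, $s$ centralizes $E$. Since $C_{\widehat\bL}(s)$ is a torus, the image of $E$ lies in $\overline\bT$, a contradiction.

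If $E$ is nonabelian, then $e>1$ and $\widehat\bL$ has exactly one factor $SL_p$. The projection of $E$ to it is extraspecial of order $p^3$ and exponent $p$. Its automorphism group $AGL_2(p)$ has no element of order $p^2$. So $s$ centralizes this nonabelian group, again a contradiction.
\end{proof}

\begin{lemma}\label{lemCases}
One of the following holds.
\begin{enumerate}
\item[(A)] $s$ is inner, $|W^{F_0}|$ is even, and either $p\nmid|W|$, or $|W|_p=p$ and $e>1$. If $\ell$ is odd, then $e>1$, and either $\bG=A_1$, or $p\geq5$ with $n<p^2-1$ in the classical case.
\item[(B)] $p\geq5$, $p\nmid|W|$, and $W^{F_0}\neq1$ has odd order. Either $\bG=A_{n-1}$ with $n<p-1$, or $\bG=D_k$ with $k$ odd and $2k\mid p-1$, or $\bG=E_6$ with $\pm v$ of order $9$ and $18\mid p-1$.
\item[(C)] $p=3$, $\ell=2$, $v$ has no eigenvalue $1$, and $\gen\alpha\cap S\ne1$. Either $s$ is outer, or $S=PSU_n(q)$ with $3\leq n\leq9$, where $9\mid q+1$, or $q=2$ and $n\ne9$.
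\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Let $p=3$.} Suzuki groups have no elements of order $3$. A torus of ${}^2F_4(Q)$ with an element of order $27$ has order divisible by $Q+1$, which is then not a power of $3$. By \eqref{eqKac}, neither family occurs. By (Z), the eigenvalues of $v$ are $\pm1$, or have order $6$ with $q_0=2$. If $\ell$ is odd, then $2^{\dim\bC}$ divides $d$, so $\bG=A_1$ and (A) holds. Let $\ell=2$.

The group $T_0$ is a $3$-group. Indeed, another prime divisor $t$ would divide $d$, so we would be in type $A^\epsilon_{n-1}$ with $t\mid n$ and $t\mid q_0-\epsilon$. The permutation $\epsilon v$ would have at least three cycles, giving $(q_0-\epsilon)^2\mid|T_0|$ and $t\mid|T_0\cap S|$. Hence $q_0=2$, or $(q_0,v)=(4,1)$, or $(q_0,v)=(8,-1)$. The exponent of $T_0$ divides $9$.

If $s$ is outer, then $s^3\in T_0$ and $\dim\bC=2$. For $q_0\ne8$ the exponent of $T_0$ divides $3$, against \eqref{eqKac}. So (C) holds. If $s$ is inner, then $h\leq9$.

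Outside type $A$, the root system is $B_2,B_3,B_4,D_4,D_5$ or $G_2$, up to duality, and $|W|_3\leq3$. Some involution of $W^{F_0}$ inverts $s$. This is $-1$, except in $D_5$. There the regular element $s$ has the eigenvalue $1$, so it is inverted by a unique element of $W$. For linear groups, $v^2=1$ and \eqref{eqKac} gives $n\leq3$. Again an involution of $W^{F_0}$ inverts $s$. In all these cases $e>1$ and (A) holds.

For unitary groups, $q_0\in\{2,8\}$ and $-v$ is a permutation with cycles of length at most $3$. A $2$-cycle would need $q_0=2$ and would give $s$ a repeated eigenvalue. So $v$ has no eigenvalue $1$, and $s$ has a lift whose eigenvalues are distinct ninth roots of unity. If $n=9$, then $s$ is real in $\bG^{F_0}$, so $e>1$. If $\gen s\cap S=1$, then $|s|$ divides $n$, so $|s|=n\in\{3,9\}$ and $9\mid q+1$. The determinant of the lift is then the $n$th power of an eigenvalue, which puts $s$ in $S$. Thus (C) holds.

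\step{Let $p\geq5$ and $e=1$.} Then $-1\notin W$, so the type is $A^\epsilon$, $D^\epsilon$ or $E_6^\epsilon$, and $\epsilon v\in W^F$. This element acts on $T_0$ as a power map, so it is a $p$-element. By (Z) it is trivial. Now $|T_0|$ is divisible by $(q-\epsilon)^2$, so $q-\epsilon$ is a power of $p$. Hence $\ell=2$ and $q-\epsilon=p=|s|\geq h$. If $p$ divides $|W|$, the type is $A_{p-1}$ and $s$ is real. So (A) holds.

\step{Let $p\geq5$ and $e>1$.} In the exceptional case $|W|_p\leq p$, unless $\bG=E_8$ and $p=5$. There $T_0$ is a $5$-group and $v^4=1$. Its order is a product of factors $q_0\pm1$ and $q_0^2+1$, each equal to $1$ or $5$. So it has exponent $5$, against \eqref{eqKac}.

In the classical case, let $n_1,\dots,n_k$ be the cycle lengths of the signed permutation $v$, or of $\epsilon v$ in type $A$. Then $T_0$ is built from cyclic groups of orders $q_0^{n_i}\pm1$, with one factor $q_0-\epsilon$ removed in type $A$. By (Z), $n_i<p$. If $k\leq2$, then $|W|_p\leq p$ and $n\leq4p-3<p^2-1$. If $k\geq3$, the bounds on $d$ show that $\ell=2$ and that all the orders $q_0^{n_i}\pm1$ are powers of $p$. Each is then $1$ or $p$, so $h\leq p$ and again $|W|_p\leq p$.

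This gives (A) if $|W^{F_0}|$ is even. Otherwise $-1\notin W$, and $\epsilon v\in W$ is nontrivial with centralizer of odd order. In type $A$ its cycles have distinct odd lengths, so $k\leq2$ by the last paragraph. By (Z), each length divides $(p-1)/2$, or equals $3$ with $\epsilon q_0=-2$. Thus $n<p-1$ if $p\geq7$, while for $p=5$ the group $T_0$ would be a $3$-group. In type $D$ the element $\epsilon v$ is a single cycle, and in $E_6$ it has order $9$. Now (Z) gives (B).
\end{proof}

\begin{proposition}\label{prCross}
The pair $(S,\alpha)$ is $r$-divisible for some $r\ne p$. If $p=3$, it is $2$-divisible.
\end{proposition}

\begin{proof}
\emph{Case (A).} By Lemma~\ref{lemSab}(a) with $L=T\gen\alpha$ and $r=2$, it suffices to show that every relevant $H$ satisfies Lemma~\ref{lemTorus}(a). So let $\ell$ be odd and suppose that $V=O_2(H\cap S)\neq1$. Note that $C_V(\alpha)=1$.

If $s$ centralizes $V$, then $V\leqslant\bT$, since $C_\bG(s)/\bT$ is a $p$-group. Then $F_0$ acts on $V$ as $v$, which has order prime to $p$ by (Z); for ${}^2G_2$ use instead that $|V|\leq4$. So $\alpha$ centralizes $V$, a contradiction. Therefore $\alpha$ acts on $V$ with order at least $p^2$. The rank of $V$ excludes this for $A_1$ and in the exceptional case. In the classical case apply Lemma~\ref{lemV}. An action of order at least $p^2$ on $V_0$ needs $n\geq p^2$. On $E/Z(E)$ it needs an element of order $p^2$ in $Sp_{2j}(2)$, so $p^2\leq2^j+1\leq n+1$. Both are impossible.

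\step{Case (B).} Let $r$ be a prime dividing $|W^{F_0}|$. It suffices to verify Lemma~\ref{lemTorus}(b) for every soluble $H\ni\alpha$. We use It\^o's theorem \cite[Chapter~14]{Isa76}: a soluble complex linear group of degree less than $p-1$, or of degree $p-1$ with $p$ not a Fermat prime, has a normal Sylow $p$-subgroup. By the Fong--Swan theorem, the same holds in characteristic $\ell$ modulo the $\ell$-core. In types $A$ and $D$ we can therefore take $\bL_0=\bG$.

In $E_6$, let $E\leqslant S$ be a minimal normal subgroup of $H$, a $t$-group. Then $t\ne\ell$, because $v$ has no eigenvalue $1$. If $t\geq5$, then $E$ lies in a torus and $s$ acts on it through $W$. If $t\leq3$, then $E$ has rank at most $6$ \cite[\S4.10]{GLS98}, and $p\nmid|GL_6(t)|$. In both cases $E\leqslant C_\bG(s)=\bT$. The root system of $\bL_0=C_\bG(E)^\circ$ is proper and $v$-stable, so it is empty or $3A_2$. Now It\^o's theorem applies in degree $9$.

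\step{Case (C).} We use induction on $|S|$. Every relevant $H$ has $O_2(H\cap S)=1$ and $H\cap S\ne1$, so $O_3(H\cap S)\ne1$. By Lemma~\ref{lemChains}(a), on relevant subgroups $1$ is the sum of the functions $[H\leqslant K]$, where $K$ runs over the stabilizers of the $\alpha$-invariant chains of nontrivial elementary abelian $3$-subgroups.

Suppose that $K\cap S$ has a component of Lie type in characteristic $2$. The automorphism induced on its simple quotient has a $3$-group as centralizer, because fixed $3'$-elements would lift and give fixed $3'$-elements of $\alpha$. Its normalizer is thus a $3$-group or has even order. So $[H\leqslant K]$ is $2$-null by induction and Corollary~\ref{corRel}(b). For the other chains we use Corollary~\ref{corRel}(c). Let $E$ be the largest member of a chain.

If $\bG=D_4$, then $E$ lies in an $F$-stable maximal torus and is inverted by an element of $S$. So $|K\cap S|$ is even. As $W$ is soluble, $K\cap S$ is soluble unless it has a component as above.

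Let $S=PSU_n(q)$. Elements of order $3$ of $S$ lift to elements of order $3$ of $GU_n(q)$. Indeed, if $g^3$ is a noncube scalar $\lambda$, then $\det g=\lambda^{n/3}\ne1$. So $E$ lifts to a group $\widehat E$ of exponent $3$ containing the scalars of order $3$.

Suppose that $\widehat E$ is nonabelian. Choose a basis of $E$ which contains bases of all members of the chain and of the image of $Z(\widehat E)$. There is an involutory automorphism of $\widehat E$ which centralizes $Z(\widehat E)$ and inverts the other basis vectors. It preserves the character of $M$, which vanishes off $Z(\widehat E)$, so it is induced by $GU_n(q)$. As $|\bG^F:S|$ is odd, $|K\cap S|$ is even. Since $n\leq9$, the nonabelian composition factors of $K\cap S$ come from unitary components or are sections of $PSp_4(3)$. The latter are good.

It remains to treat the poset of those $E$ for which $\widehat E$ is abelian. The eigenspaces of $\widehat E$ form an orthogonal decomposition of $M$. Send $E$ to the group of all elements of $S$ of order dividing $3$ that are scalar on each part. This is an equivariant closure operator, so we may keep only the chains of closed subgroups without changing the parity. For such a chain, $K$ is the stabilizer of a chain of orthogonal decompositions. If the finest has a part of dimension at least $2$, then $K\cap S$ contains $SU_2(q)$. Otherwise it contains an element interchanging two of its lines. So $|K\cap S|$ is even, and its nonabelian composition factors come from unitary components or are alternating. This completes the proof.
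\end{proof}

\section{Sporadic groups and the end of the proof}

\begin{proposition}\label{prSpor}
If $S$ is sporadic or the Tits group, then $(S,\alpha)$ is $r$-divisible for some $r\neq p$.
\end{proposition}

\begin{proof}
Here $\alpha\in S$. By the centralizer orders and power maps in \cite{ATLAS}, $N_S(\alpha)$ can be a $p$-group only if $p=3$ and $(S,|\alpha|)$ is $(McL,9)$, $(Th,27)$ or $(Fi_{24}',27)$. The $2$-rank of $S$ is then less than $6$, $18$ and $18$ respectively, so $\gen\alpha$ acts faithfully on no elementary abelian $2$-subgroup. Hence every relevant $H$ has $O_3(H\cap S)\ne1$. By Lemma~\ref{lemChains}(c) and Corollary~\ref{corRel}(c), it suffices to show that the stabilizers in $S$ of radical $3$-chains have even order and good nonabelian composition factors.

By \cite{Fin73,Wil88,Wil87}, the normalizer of the first member of a chain lies in a maximal subgroup $X$ with $X/O_3(X)$ in the following list:
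\[
\begin{array}{ll}
McL: & 2S_5,\ \ M_{10};\\
Th: & G_2(3){:}2,\ \ 2S_4,\ \ 2S_6;\\
Fi_{24}': & P\Omega_8^+(3){:}S_3,\ \ (2\times G_2(3)).2,\ \ \Omega_7(3),\ \ U_5(2){:}2,\ \ (A_5\times2A_4).2,\ \ GL_3(3).
\end{array}
\]
The chain lies above $O_3(X)$ and yields a radical chain, possibly empty, of $X/O_3(X)$. The stabilizers of such chains have even order in every listed group. This is clear if there is a central involution. For the groups of Lie type in characteristic $3$ it follows from the Borel--Tits theorem. When triality occurs, note that a triality-stable proper Levi subgroup has a triality-fixed central involution, and that a radical subgroup meeting $P\Omega_8^+(3)$ trivially has centralizer $G_2(3)$ in it. Finally, a $3$-local subgroup of $U_5(2)$ lies in $3\times PSp_4(3)$, $3^4{:}S_5$ or $S_3\times3^{1+2}{:}2A_4$, and the same reasoning applies to these.

The nonabelian composition factors that occur are alternating groups, groups of Lie type of rank at least two over $\mathbb F_3$, and $U_5(2)$. The last is good by Proposition~\ref{prCross}, since each of its $3$-elements has a centralizer of even order or of $3$-power order.
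\end{proof}

\begin{proof}[Proof of Theorem~\ref{thMain}]
If $G$ is soluble, then $\Sol_G(x)=G$. So suppose that $G$ is insoluble. As $\Sol_G(x)$ is a union of cosets of $\gen x$ and of $R(G)$, the element $x$ is a $p$-element and we may assume $R(G)=1$. Let $N=S_1\times\dots\times S_k$ be a minimal normal subgroup, with $S_i\cong S$ simple. Let $\alpha_i$ be induced on $S_i$ by a generator of $N_{\gen x}(S_i)$. By \eqref{eqRed}, no pair $(S_i,\alpha_i)$ is $r$-divisible for a prime $r\ne p$. In particular each $N_{S_i}(\alpha_i)$ is a $p$-group.

By Propositions~\ref{prAlt}, \ref{prCross} and~\ref{prSpor}, $S$ is of Lie type in characteristic $p$. If $p$ is a good prime, every unipotent $u\in S$ is conjugate in $S$ to $u^{j^2}$ for all $j$ prime to $p$ \cite{TZ04}. This rules out $e=1$ for good primes $p\geq5$. Proposition~\ref{prDef} now leaves only $S=PSL_2(q)$ with $q\equiv3\pmod4$. If $e>1$, Lemmas~\ref{lemA1} and~\ref{lemSab}(b) give $r$-divisibility for any prime $r$ dividing $(q-1)/2$. Therefore $p=3$, $q=3^f$ with $f$ odd, and every $\alpha_i$ is inner of order $3$.

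We show that $|\Sol_G(x)|$ is even. By Lemma~\ref{lemParity} and the proof of Lemma~\ref{lemProd}, it suffices to consider a family for $(S,\alpha)$ in which $\alpha$ and all the $a_i$ are inner of order $3$, and to show that it has an even number of soluble members.

Let $B$ be the Borel subgroup containing $\alpha$. By Dickson's list, a soluble member either normalizes $B$, or normalizes a unique four-group $V\leqslant S$. There are $|B|^{c+m+1}$ members normalizing $B$, an odd number. There are $q/3$ four-groups normalized by $\alpha$; fix one of them. It is a Sylow $2$-subgroup with $N_S(V)\cong A_4$, so $N_A(V)\cap N_A(B)$ supplements $S$ by the Frattini argument. The number of members normalizing $V$ is a multiple of $12$. Each $a_i$ is conjugate in $S$ to exactly one of $\alpha^{\pm1}$, and $N_B(V)=\gen\alpha$. So exactly $q^c3^{m+1}$ of these members also normalize $B$. Modulo $2$, the number of soluble members is therefore
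\[ |B|^{c+m+1}-\frac q3\,q^c\,3^{m+1}\equiv0 . \]
This contradiction proves the theorem.
\end{proof}

\end{document}
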